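\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\title[Fractional powers of accretive operators]{Fractional powers of accretive operators\\ in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\td{\,\mathrm{d}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\pair[1]{\langle#1\rangle}
\newcommand\DA{\overline{D(A)}}
\newcommand\step[1]{\medskip\noindent\underline{#1}}

\begin{document}

\begin{abstract}
In this article, we construct the fractional powers $A^s$, $0<s<1$, of nonlinear $m$-accretive operators $A$ with $0\in\mathrm{Rg}(A)$ from the Bessel-type equation $u''+\frac{1-2s}{t}u'\in Au$. We work in $p$-uniformly smooth and $q$-uniformly convex Banach spaces with $1/p-1/q<1/2$. These include Hilbert spaces and $L^r$ for all $1<r<\infty$. We prove that the Dirichlet and Robin problems are well-posed for data in $\overline{D(A)}$, and that the sum $A^s$ of the Dirichlet-to-Neumann operator and the normal cone of $\overline{D(A)}$ is $m$-accretive and depends continuously on $A$. No density of $D(A)$ is required, which improves a theorem of Hauer, He and Liu already in Hilbert spaces. The range $1<r<\infty$ is optimal: in $L^1$ and in $L^\infty$, no definition of $A^s$ is both compatible with classical solutions and continuous in $A$.
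\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Caffarelli and Silvestre~\cite{CS} observed that the fractional Laplacian can be recovered from a local problem in one more variable. Let $0<s<1$ and $A=-\Delta$, and let $u$ be the bounded solution of the Bessel-type equation
\begin{equation}\label{eq:main}
 L_su:=u''+\frac{1-2s}{t}\,u'\in Au\qquad\text{for $t>0$}
\end{equation}
with $u(0)=\varphi$. Then the Dirichlet-to-Neumann (DtN) operator
\begin{equation}\label{eq:DtN}
 \Lambda_s\varphi:=-\lim_{t\to0+}\dot u(t),\qquad\text{where }\ \dot u(t):=t^{1-2s}u'(t),
\end{equation}
is a multiple of $(-\Delta)^s$. The same identification holds for large classes of \emph{linear} operators on Hilbert and Banach spaces (cf.~\cite{GMS,AEW,MS}).

For \emph{nonlinear} operators, \eqref{eq:DtN} serves as a definition. The case $s=1/2$ for maximal monotone operators on a Hilbert space goes back to Barbu~\cite{Ba} and Brezis~\cite{Br}; see~\cite{Mo} for later work with non-singular coefficients. Poffald and Reich~\cite{PR} treated $s=1/2$ for $m$-accretive operators on uniformly smooth Banach spaces with a strongly monotone duality map. Among the Lebesgue spaces $L^r$, this covers $1<r\le2$. The corresponding difference equation is solvable in every Banach space~\cite{RS}. Hauer, He and Liu~\cite{HHL} solved the Dirichlet problem for all $0<s<1$ in Hilbert spaces. They showed that the \emph{closure} of $\Lambda_s$ is maximal monotone \emph{if $D(A)$ is dense}, and they left open the Robin problem with data in $\DA$ (\cite[Theorems~1.2, 1.3 and Remark~1.8]{HHL}).

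The first aim of this paper is to remove these restrictions, in a class of spaces containing every $L^r$ with $1<r<\infty$. The second is to decide whether such a theory exists in \emph{every} Banach space, as it does for first order equations by the Crandall--Liggett theorem~\cite{CL} and the nonlinear Trotter--Kato theorem~\cite{Go}. We show that it does not.

We say that a real Banach space $X$ satisfies \textbf{(H)} if there are $c>0$ and $1<p\le2\le q<\infty$ with
\[
 \theta:=\frac12+\frac1q-\frac1p>0
\]
such that, for all $x,d\in X$,
\begin{align}
 \norm{x+d}^q+\norm{x-d}^q&\ge2\norm x^q+c\,\norm d^q,\label{eq:convex}\\
 \norm{x+d}^p+\norm{x-d}^p&\le2\norm x^p+c^{-1}\norm d^p.\label{eq:smooth}
\end{align}
Hilbert spaces satisfy (H) with $p=q=2$. For $1<r<\infty$, the space $L^r$ and the Schatten class $S_r$ satisfy (H) with $p=\min\{r,2\}$ and $q=\max\{r,2\}$ (cf.~\cite{BCL}). Under (H), we write $j:X\to X^*$ for the derivative of $\frac1p\norm\cdot^p$.

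Let $A$ be $m$-accretive with $0\in\mathrm{Rg}(A)$, and let $A_\lambda$ be its Yosida approximation. For $\mu\ge0$ and $\varphi\in X$, the problem
\begin{equation}\label{eq:reg}
 L_su_\lambda=A_\lambda u_\lambda\quad\text{for $t>0$},\qquad u_\lambda(0)-\mu\,\dot u_\lambda(0)=\varphi
\end{equation}
has a unique bounded solution, in any Banach space (Lemma~\ref{lem:reg}). Taking $\mu=0$, we denote by $\Lambda_{s,\lambda}\varphi:=-\dot u_\lambda(0)$ the DtN operator of $A_\lambda$.

\begin{definition}
A \emph{strong solution} of~\eqref{eq:main} is a function $u\in C([0,\infty);X)\cap W^{2,1}_{loc}((0,\infty);X)$ satisfying~\eqref{eq:main} almost everywhere. We call $u$ the \emph{mild solution} with boundary value $\varphi$ if the solutions $u_\lambda$ of~\eqref{eq:reg} with $\mu=0$ converge to $u$ locally uniformly on $[0,\infty)$ as $\lambda\to0+$.
\end{definition}

Our first main result is the following.

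\begin{theorem}\label{thm:1}
Let $X$ satisfy \textup{(H)}, let $A$ be $m$-accretive on $X$, $y\in A^{-1}(\{0\})$, and $0<s<1$. Then for every $\varphi\in\DA$, the mild solution $u$ exists, and $u_\lambda\to u$ uniformly on $[0,\infty)$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u\in C^{1,1/q}_{loc}((0,\infty);X)$, the function $\norm{\dot u}$ is non-increasing, and
\[
 \norm{u(t)-y}\le\norm{\varphi-y},\qquad \norm{u'(t)}\le C_s\,\frac{\norm{\varphi-y}}{t}\qquad\text{for $t>0$}.
\]
\item For two mild solutions $u$ and $\hat u$, the function $\norm{u-\hat u}$ is non-increasing.
\item Every bounded strong solution with boundary value $\varphi$ equals $u$.
\item If $q=2$, then $u$ is a strong solution and $u\in W^{2,2}_{loc}((0,\infty);X)$.
\end{enumerate}
\end{theorem}

We define $\Lambda_s$ by~\eqref{eq:DtN} for all $\varphi\in\DA$ for which the limit exists in norm, $u$ being the mild solution. For $\varphi\in\DA$, set
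\[
 N(\varphi):=\big\{n\in X\,\big|\,\pair{j(\varphi-x),n}\ge0\text{ for all }x\in\DA\big\}.
\]
In a Hilbert space, this is the normal cone of $\DA$ at $\varphi$. We write $A_n\to A$ if the resolvents converge pointwise.

\begin{theorem}\label{thm:DtN}
Under the hypotheses of Theorem~\ref{thm:1}, the \emph{fractional power}
\[
 A^s:=\Lambda_s+N
\]
is $m$-accretive, and $\Lambda_{s,\lambda}\to A^s$ as $\lambda\to0+$. The vector $\Lambda_s\varphi$ is the element of least norm of $A^s\varphi$, and
\[
 D(A)\subseteq D(A^s)=D(\Lambda_s)=\Big\{\varphi\in\DA\,\Big|\,\sup_{t>0}\norm{\dot u(t)}<\infty\Big\}.
\]
In particular, $-A^s$ generates a contraction semigroup on $\DA$. If $D(A)$ is dense, then $\Lambda_s=A^s$ is itself $m$-accretive.
\end{theorem}

The term $N$ cannot be dropped. If $A$ is the subdifferential of the indicator function of $[1,2]\subseteq\R$, then all bounded solutions are constant, so $\Lambda_s=0$ on $[1,2]$, whereas $A^s=A$. For $s=1/2$ in Hilbert spaces, $A^s$ is the square root of~\cite{Ba,Br}. The next statement answers the question in \cite[Remark~1.8]{HHL}.

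\begin{corollary}\label{cor:Robin}
Under the hypotheses of Theorem~\ref{thm:1}, for every $\mu>0$ and $\varphi\in\DA$ there is a unique mild solution $u$ of~\eqref{eq:main} satisfying the Robin condition $u(0)+\mu\Lambda_su(0)=\varphi$. For two such solutions, $\sup_{t\ge0}\norm{u(t)-\hat u(t)}\le\norm{\varphi-\hat\varphi}$.
\end{corollary}

In~\cite{HHL}, the Robin condition is written as $\Lambda_su(0)+\lambda u(0)=\varphi$. In that form, the data have to be taken in $\lambda\DA$, as the example above shows.

Continuous dependence on $A$ was studied for non-singular equations in Hilbert spaces by Apreutesei~\cite{Ap}. In our setting, the following holds.

\begin{theorem}\label{thm:stab}
Let $X$ satisfy \textup{(H)} and $0<s<1$. Let $A_n\to A$ be $m$-accretive operators with $0\in\mathrm{Rg}(A)$ and $0\in A_ny_n$ for a bounded sequence $(y_n)$. Then $A_n^s\to A^s$. If $\varphi_n\in\overline{D(A_n)}$ and $\varphi_n\to\varphi\in\DA$, then the corresponding mild solutions converge locally uniformly on $[0,\infty)$.
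\end{theorem}

Our last theorem shows that these results are optimal on the Lebesgue scale. By a \emph{classical solution} we mean a bounded $u\in C^2((0,\infty);X)$ satisfying~\eqref{eq:main} everywhere, such that $u$ and $\dot u$ extend continuously to $t=0$.

\begin{theorem}\label{thm:counter}
Let $0<s<1$ and $\mu\ge0$. There are examples of the following kinds, in which all operators are $m$-accretive and contain $(0,0)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On $\ell^r$, $2<r<\infty$: an operator $A$ and $\varphi\in D(A)$ such that~\eqref{eq:main} has no bounded strong solution with $u(0)=\varphi$.
\item On $L^1(0,1)$: operators $A_n\to A$ and corresponding classical solutions $u_n$ and $u$, all satisfying the same boundary condition $u(0)-\mu\dot u(0)=\varphi$, such that $u_n(t)\not\to u(t)$ for $0<t\le1$.
\item On $L^\infty(0,1)$: an operator $A$ and a datum $\varphi$, with $\varphi\in D(A)$ if $\mu=0$, such that for $0<t\le1$, the values $u_\lambda(t)$ of the solutions of~\eqref{eq:reg} converge along no sequence $\lambda\to0+$.
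\end{enumerate}
If $\mu>0$, then \textup{(b)} and \textup{(c)} also hold for $t=0$.
\end{theorem}

\begin{remark}
Consider rules which assign to every $m$-accretive $A$ with $0\in A0$ an $m$-accretive operator $A^s$, such that $(u(0),-\dot u(0))\in A^s$ for every classical solution $u$, and such that $A_n\to A$ implies $A^s_n\to A^s$. Since $A_\lambda\to A$, there is at most one such rule. By the theorems above, with $\mu=1$ and $t=0$ in Theorem~\ref{thm:counter}, \emph{such a rule exists on $L^r(0,1)$ if and only if $1<r<\infty$}.

Two questions are not settled here: whether $\theta>0$ is needed among uniformly convex and uniformly smooth spaces, and whether $u_\lambda$ converges for every fixed operator on $L^1$.
\end{remark}

The paper is organized as follows. Section~\ref{sec:pre} contains comparison lemmas and solves~\eqref{eq:reg}. The positive results are proved in Section~\ref{sec:wp}. Regularizing by $A_\lambda$ is the method of~\cite{Br,PR,HHL}, where the key point is an $L^2$-bound on $A_\lambda u_\lambda$. By Theorem~\ref{thm:counter}(a), no such bound holds for $q>2$. We show instead that $A_\lambda u_\lambda$ blows up at most like $\lambda^{1/q-1/2}$ in $L^q$, and that for $\theta>0$ the smoothness of the norm compensates for this. Section~\ref{sec:counter} contains the counterexamples, and Section~\ref{sec:app} an application to an obstacle problem.

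\section{Preliminaries}\label{sec:pre}

In this section, $X$ is an arbitrary real Banach space. We use standard facts about accretive operators (cf.~\cite{BaBook}). For $m$-accretive $A$, the resolvent $J_\lambda=(I+\lambda A)^{-1}$ is a contraction. The map $A_\lambda=(I-J_\lambda)/\lambda$ is $2/\lambda$-Lipschitz, $A_\lambda x\in AJ_\lambda x$, and $\norm{A_\lambda x}\le\abs{Ax}:=\inf_{w\in Ax}\norm w$. A \emph{norming functional} of $x$ is an element of the subdifferential of the norm at $x$. Since $J_\lambda$ is a contraction,
\begin{equation}\label{eq:acc}
 \pair{\xi,A_\lambda x-A_\lambda\hat x}\ge0\quad\text{for every norming functional $\xi$ of $x-\hat x$.}
\end{equation}
If the $A_n$ are $m$-accretive and $(I+A_n)^{-1}x$ converges for every $x$, then the limits of convergent sequences $(x_n,w_n)\in A_n$ form an $m$-accretive operator $A$, and $A_n\to A$.

Under (H), the space $X$ is uniformly convex, hence reflexive, and (cf.~\cite{XR})
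\begin{equation}\label{eq:holder}
 \norm{j(x)-j(\hat x)}\le C\norm{x-\hat x}^{p-1}.
\end{equation}
Then an $m$-accretive $B$ is maximal: $(\hat x,\hat w)\in B$ if and only if $\pair{j(x-\hat x),w-\hat w}\ge0$ for all $(x,w)\in B$. In particular, $B\hat x$ is convex.

As in~\cite{CS,HHL}, we use the variable $z=z(t)=t^{2s}/(2s)$. Then
\[
 \dot u=u_z,\qquad u_{zz}=t^{2-4s}L_su,\qquad(\dot u)'=t^{1-2s}L_su.
\]
Thus, for scalar functions, $L_s\rho\ge0$ means that $\rho$ is convex in $z$.

\begin{lemma}\label{lem:Kato}
Let $w\in W^{2,1}_{loc}$, $g\in L^1_{loc}$, and $\Psi=\norm\cdot^k$ with $k\ge1$. Suppose that for a.e.\ $t$ there is $\xi\in\partial\Psi(w(t))$ with $\pair{\xi,L_sw(t)}\ge-g(t)$. Then $L_s\Psi(w)\ge-g$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $\Delta_h$ be the centered second difference quotient in $z$. By convexity,
\[
 \Delta_h\Psi(w)\ge\pair{\xi,\Delta_hw}\ge-t^{2-4s}g-\norm\xi\,\norm{\Delta_hw-w_{zz}}.
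\]
Here $\xi$ is locally bounded, and $\Delta_hw\to w_{zz}$ in $L^1_{loc}$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $0\le\rho\in C[0,T]$ satisfy $L_s\rho\ge-g$ with $g\ge0$, and $\rho(0)-\mu\dot\rho(0)\le\beta$ with $\beta\ge0$. Here, $\dot\rho(0)$ is the right derivative in $z$. Then
\[
 \rho(t)\le\beta+\frac{\mu+z(t)}{\mu+z(T)}\,\rho(T)+\int_0^T(\mu+z(\tau))\,\tau^{1-2s}g(\tau)\td\tau.
\]
\end{lemma}

\begin{proof}
In all our applications, $g$ is bounded. Put
\[
 h(t)=\rho(t)-\beta-\frac{\mu+z(t)}{\mu+z(T)}\rho(T)-\int_0^T\big(\mu+z(\min\{t,\tau\})\big)\tau^{1-2s}g(\tau)\td\tau.
\]
Then $h$ is convex in $z$, $h(T)\le0$, and $h(0)\le\mu\dot h(0)$. If $h(0)>0$, then $h$ would be increasing, which is impossible. Hence $h(0)\le0$, and so $h\le0$.
\end{proof}

We call $v$ \emph{regular} if $v\in C^2((0,\infty);X)$ is bounded and $v,\dot v$ extend continuously to $t=0$.

\begin{lemma}\label{lem:reg}
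Let $A$ be $m$-accretive and $0\in Ay$. Then~\eqref{eq:reg} has a unique regular solution $u_\lambda$. For two data $\varphi$ and $\hat\varphi$,
\begin{equation}\label{eq:contr}
 \norm{u_\lambda-\hat u_\lambda}\ \text{ is non-increasing and at most }\ \norm{\varphi-\hat\varphi}.
\end{equation}
In particular, $\norm{u_\lambda-y}\le\norm{\varphi-y}$, and $\Lambda_{s,\lambda}$ is $m$-accretive with $(I+\mu\Lambda_{s,\lambda})^{-1}\varphi=u_\lambda(0)$. Moreover, for every regular $v$ and $0\le t\le T$,
\begin{equation}\label{eq:approx}
\begin{split}
 \norm{u_\lambda(t)-v(t)}&\le\norm{v(0)-\mu\dot v(0)-\varphi}+C_{s,\mu,T}\sup_{(0,T)}\norm{L_sv-A_\lambda v}\\
 &\quad+\frac{\mu+z(t)}{\mu+z(T)}\norm{u_\lambda(T)-v(T)}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ solve~\eqref{eq:reg} on $[0,T]$, and put $w=u-v$ and $\rho=\norm w$. By~\eqref{eq:acc} and Lemma~\ref{lem:Kato}, $L_s\rho\ge-\norm{L_sv-A_\lambda v}$. For a norming functional $\xi$ of $w(0)$, one has $\rho(0)-\mu\dot\rho(0)\le\pair{\xi,w(0)-\mu\dot w(0)}$. So Lemma~\ref{lem:comp} gives~\eqref{eq:approx}. Uniqueness and~\eqref{eq:contr} follow by sending $T\to\infty$, since a bounded convex function of $z$ is non-increasing.

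For existence, assume $y=0$ and write the equation as $u-\lambda L_su=J_\lambda u$. In the variable $z$, the problem
\[
 v-\lambda L_sv=h,\qquad v(0)-\mu\dot v(0)=\varphi,\qquad v(T)=0
\]
is a Sturm--Liouville problem with an integrable coefficient. Its solution is $v=\psi\varphi+Gh$, where $\psi\ge0$ is scalar and $G$ has a non-negative scalar kernel. The function $\chi=1-G1$ solves the homogeneous equation with both boundary data equal to $1$, so $\chi>0$ on $[0,T]$ and $\psi\le\chi$. Hence $v\mapsto\psi\varphi+GJ_\lambda v$ is a strict contraction of the closed ball of radius $\norm\varphi$ in $C([0,T];X)$. By~\eqref{eq:approx}, the fixed points converge uniformly on bounded intervals as $T\to\infty$. By the equation, the limit is a regular solution.
\end{proof}

We use~\eqref{eq:approx} for uniformly bounded families. If the first two terms on the right tend to $0$ for every $T$, then $u_\lambda-v\to0$ uniformly on bounded intervals.

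\section{Well-posedness of second order boundary value problems}\label{sec:wp}

The positive results all follow from the next theorem, whose constants do not depend on $A$.

\begin{theorem}\label{thm:gen}
Let $X$ satisfy \textup{(H)}, let $A$ be $m$-accretive with $0\in Ay$, and let $\mu\ge0$, $\varphi\in X$, $M=\norm{\varphi-y}$. For $0<\lambda\le1$, let $u_\lambda$ solve~\eqref{eq:reg} and put $f_\lambda=A_\lambda u_\lambda$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $\norm{u_\lambda'(t)}\le C_sM/t$, and $\norm{\dot u_\lambda}$ is non-increasing.
\item On each compact interval $I\subseteq(0,\infty)$, as $\lambda\to0+$, the functions $u'_\lambda$ are bounded in $C^{0,1/q}(I;X)$, and $\lambda^{1/2-1/q}f_\lambda$ is bounded in $L^q(I;X)$.
\item Suppose that $\mu>0$ and put $K=2M/\mu$, or that $\mu=0$, $\varphi\in D(A)$ and put $K=C_sM^{1-s}\abs{A\varphi}^s$. Then $\norm{\dot u_\lambda}\le K$ and $\norm{\lambda f_\lambda(0)}\le C_sK\lambda^s$, and there is a function $u$ with
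\begin{equation}\label{eq:rate}
 \sup_{t\ge0}\norm{u_\lambda(t)-u(t)}\le C\lambda^\gamma.
\end{equation}
Here, $\gamma$ is any number with $0<\gamma<\min\{\theta,s(p-1)/p\}$, and $C$ depends only on $X,s,\mu,\gamma$ and upper bounds for $M$ and $K$.
\end{enumerate}
\end{theorem}

We first deduce the results of the introduction. Note that by (ii), uniform convergence of $u_\lambda$ implies locally uniform convergence of $u'_\lambda$ on $(0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Uniform convergence holds for $\varphi\in D(A)$ by~\eqref{eq:rate}, and then for $\varphi\in\DA$ by~\eqref{eq:contr}. Claims (i) and (ii) follow by passing to the limit.

Let $v$ be a bounded strong solution with $v(0)=\varphi$, and put $w=u_\lambda-v$. Since $f_\lambda\in A(u_\lambda-\lambda f_\lambda)$, one has $\pair{j(w-\lambda f_\lambda),L_sw}\ge0$. By~\eqref{eq:holder} and Lemma~\ref{lem:Kato},
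\[
 L_s\norm w^p\ge-C\norm{\lambda f_\lambda}^{p-1}\big(\norm{f_\lambda}+\norm{L_sv}\big).
\]
By Theorem~\ref{thm:gen}(ii), $\lambda^{p-1}\norm{f_\lambda}^p=O(\lambda^{p\theta})$ in $L^1(I)$. Also, $\lambda f_\lambda$ is bounded by $2M$ and tends to $0$ in $L^q(I;X)$. So the right-hand side tends to $0$ in $L^1_{loc}$. Thus $\norm{u-v}^p$ is convex in $z$, bounded, and zero at $0$. This proves (iii).

If $q=2$, then $f_\lambda$ is bounded in $L^2(I;X)$. Hence $u\in W^{2,2}(I;X)$, $f_\lambda\rightharpoonup L_su$, and $J_\lambda u_\lambda\to u$ in $L^2(I;X)$. Put $x=J_1(u+L_su)$ and $h=u+L_su-x\in Ax$. Sending $\lambda\to0+$ in $\int_I\pair{j(J_\lambda u_\lambda-x),f_\lambda-h}\td t\ge0$ gives $-\int_I\norm{u-x}^p\td t\ge0$. Thus $u=x$ and $L_su=h\in Au$ a.e., which is (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DtN}]
By~\eqref{eq:rate} with $\mu=1$, the maps $(I+\Lambda_{s,\lambda})^{-1}$ converge pointwise. So $\Lambda_{s,\lambda}\to B$ for some $m$-accretive $B$. We have to show that $B=\Lambda_s+N$.

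Let $(x,w)\in B$, and let $u_\lambda$ solve~\eqref{eq:reg} with $\mu=1$ and $\varphi=x+w$. Then $u_\lambda(0)\to x$ and $\dot u_\lambda(0)\to-w$. Also $J_\lambda u_\lambda(0)=u_\lambda(0)-\lambda f_\lambda(0)\to x$, so $x\in\DA$. By~\eqref{eq:contr}, $u_\lambda$ converges to the mild solution $u$ with boundary value $x$, and by Theorem~\ref{thm:gen}(i),
\begin{equation}\label{eq:min}
 \norm{\dot u(t)}\le\norm w\qquad\text{for all $t>0$.}
\end{equation}
For $a\in D(A)$, \eqref{eq:acc} and $\norm{A_\lambda a}\le\abs{Aa}$ give $L_s\norm{u_\lambda-a}^p\ge-C$ with $C$ independent of $\lambda$. Integrating, we find
\[
 \pair{j(u_\lambda(t)-a),\dot u_\lambda(t)}\ge\pair{j(u_\lambda(0)-a),\dot u_\lambda(0)}-Ct^{2-2s}.
\]
Sending first $\lambda\to0+$ and then $t\to0+$ shows that
\begin{equation}\label{eq:normal}
 w-\eta\in N(x)\quad\text{for every weak cluster point $\eta$ of $-\dot u(t)$ as $t\to0+$.}
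\end{equation}

Now let $\hat u$ be a mild solution with boundary value $\hat x\in\DA$ whose derivative $\hat u_z$ is bounded. Suppose $-\hat u_z(t_k)\rightharpoonup\hat\eta$ with $t_k\to0+$. For $(x,w)\in B$ as above, we may assume that $-\dot u(t_k)\rightharpoonup\eta$. Since $\norm{u-\hat u}^p$ is non-increasing, $\pair{j(x-\hat x),\eta-\hat\eta}\ge0$. Adding~\eqref{eq:normal} gives $\pair{j(x-\hat x),w-\hat\eta}\ge0$, so $\hat\eta\in B\hat x$ by maximality. By~\eqref{eq:min},
\[
 \norm{\hat\eta}\le\lim_{t\to0+}\norm{\hat u_z(t)}\le\inf_{\hat w\in B\hat x}\norm{\hat w}.
\]
Hence $\hat\eta$ is the unique element of least norm of the convex set $B\hat x$, and the norms converge. By uniform convexity, $-\hat u_z(t)\to\hat\eta$ strongly.

Together with~\eqref{eq:min}, this shows that $D(B)=D(\Lambda_s)$ is the set stated in the theorem and that $\Lambda_s$ is the minimal selection of $B$. By~\eqref{eq:normal}, $B\subseteq\Lambda_s+N$. Conversely, $B+N\subseteq B$ by maximality, because $D(B)\subseteq\DA$. The inclusion $D(A)\subseteq D(B)$ follows from Theorem~\ref{thm:gen}(iii), and the semigroup exists by~\cite{CL}. If $\DA=X$ and $n\in N(\varphi)$, then testing with $x=\varphi+n$ gives $n=0$.
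\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Robin}]
Let $x=(I+\mu A^s)^{-1}\varphi$, and write $w=(\varphi-x)/\mu=\Lambda_sx+n$ with $n\in N(x)$. Since $\varphi\in\DA$, one has $\pair{j(w),n}\le0$. So $\norm w^p\le\pair{j(w),\Lambda_sx}\le\norm w^{p-1}\norm{\Lambda_sx}$, and $w=\Lambda_sx$ by minimality. Uniqueness and the estimate follow from the accretivity of $\Lambda_s$ and Theorem~\ref{thm:1}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\varphi_n\to\varphi$, and suppose that either $\mu=1$, or $\mu=0$, $\varphi\in D(A)$ and $\abs{A_n\varphi_n}$ is bounded. For fixed $\lambda$, $(A_n)_\lambda\to A_\lambda$ uniformly on compact sets. By~\eqref{eq:approx} with $v=u_\lambda$, the solutions of~\eqref{eq:reg} for $(A_n,\varphi_n)$ converge to $u_\lambda$ locally uniformly. Since~\eqref{eq:rate} is uniform in $n$, their limits as $\lambda\to0+$ converge as well. For $\mu=1$ and $t=0$, this gives $A_n^s\to A^s$. For general Dirichlet data, apply the case $\mu=0$ to $(I+\nu A_n)^{-1}\varphi\to J_\nu\varphi$, use Theorem~\ref{thm:1}(ii), and send $\nu\to0+$.
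\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We write $u=u_\lambda$, $f=f_\lambda$, $b=1-2s$ and $\varepsilon=\sqrt\lambda$. Since $X$ is reflexive and $J_\lambda$ is a contraction, $f$ and $J_\lambda u$ are differentiable a.e., and
\begin{equation}\label{eq:lin}
 \norm{u'-\lambda f'}=\norm{(J_\lambda u)'}\le\norm{u'}\quad\text{a.e.}
\end{equation}

\step{1. The bound on $u'$.}
We double the variable, as in the method of Ishii and Lions~\cite{IL}. On the sector $0<\tau<t$, let $\vartheta=\arctan(\tau/t)$ and
\[
 \omega(t,\tau)=\frac1{c_s}\int_\vartheta^{\pi/4}(\sin2\sigma)^{-b}\td\sigma,\qquad c_s=\int_0^{\pi/4}(\sin2\sigma)^{-b}\td\sigma.
\]
Let $\mathcal L=(t\tau)^{-b}\operatorname{div}((t\tau)^b\nabla)$ be the sum of the operators $L_s$ in $t$ and in $\tau$. Then $\mathcal L\omega=0$ and $\mathcal Lt^s=-s^2t^{s-2}$. For $\delta>0$, the function
\[
 \norm{u(t)-u(\tau)}-2M\omega(t,\tau)-\delta t^s
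\]
has non-positive upper limit at the boundary of the sector and at infinity. Suppose it has a positive maximum, and let $\xi$ be a norming functional of $u(t)-u(\tau)$ at that point. Then $\pair{\xi,u(t)-u(\tau)}-2M\omega-\delta t^s$ has a maximum there too. But by~\eqref{eq:acc}, $\mathcal L$ of this function is strictly positive at that point, a contradiction. Hence $\norm{u(t)-u(\tau)}\le2M\omega$. Dividing by $t-\tau$ and sending $\tau\to t$ gives $\norm{u'(t)}\le M/(c_st)$.

\step{2. The bounds on $\dot u$.}
From $(\dot u)'=t^bf$ we get $L_{1-s}\dot u=t^bf'$. By~\eqref{eq:lin}, $\pair{\xi,f'(t)}\ge0$ for every norming functional $\xi$ of $u'(t)$. So by Lemma~\ref{lem:Kato},
\begin{equation}\label{eq:dotconvex}
 \norm{\dot u}\ \text{ is a convex function of }t^{2-2s}.
\end{equation}
It tends to $0$ at infinity by Step~1, so it is non-increasing. This proves (i). (For Hilbert spaces, this monotonicity appears in~\cite{HHL}.)

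If $\mu>0$, then $\mu\norm{\dot u(0)}=\norm{u(0)-\varphi}\le2M$. If $\mu=0$ and $\varphi\in D(A)$, then $L_s\norm{u-\varphi}\ge-\abs{A\varphi}$. So $\norm{u-\varphi}+\abs{A\varphi}\,t^2/(4-4s)$ is convex in $z$ and vanishes at $0$, whence
\[
 \norm{\dot u(0)}\le\frac1{z(T)}\Big(2M+\frac{\abs{A\varphi}\,T^2}{4-4s}\Big)\qquad\text{for all $T>0$.}
\]
Optimizing in $T$ gives $\norm{\dot u}\le K$.

In both cases, the integral $\int_0^{4\varepsilon}t^bf\td t=\dot u(4\varepsilon)-\dot u(0)$ has norm at most $2K$, and the oscillation of $f$ on $[0,4\varepsilon]$ is at most $2Kz(4\varepsilon)/\lambda$. Therefore
\begin{equation}\label{eq:layer}
 \norm{f(t)}\le C_sK\varepsilon^{2s-2}\qquad\text{for $0\le t\le4\varepsilon$.}
\end{equation}

\step{3. The $L^q$-estimate.}
Let $m(T)=\sup_{[T/4,4T]}t\norm{u'(t)}$. We claim that
\begin{equation}\label{eq:Lq}
 \Big(\frac1T\int_T^{2T}\norm f^q\td t\Big)^{1/q}\le C\Big(\frac\lambda{T^2}\Big)^{\frac1q-\frac12}\,\frac{m(T)}{T^2}\qquad\text{for $T\ge4\varepsilon$.}
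\end{equation}
The function $u(T\,\cdot)$ solves $v-(\lambda/T^2)L_sv=J_\lambda v$, and we only use that $J_\lambda$ is a contraction. So we may assume $T=1$ and $\varepsilon\le1/4$. Put $a=t^{b/2}u'$. Then
\[
 t^{b/2}f=a'+\frac b{2t}\,a,\qquad t^{b/2}f'=a''-\frac{b(b+2)}{4t^2}\,a.
\]
By~\eqref{eq:lin}, the function $\tilde a=a-\varepsilon^2a''$ satisfies $\norm{\tilde a}\le(1+C\lambda)\norm a$ a.e.\ on $[1/4,4]$. For $t\in[1/2,3]$, two integrations by parts give
\[
 a(t)\cosh1\pm\varepsilon a'(t)\sinh1=a(t\pm\varepsilon)+\int_0^1\sinh(1-\sigma)\,\tilde a(t\pm\varepsilon\sigma)\td\sigma.
\]
The measure $\nu=(\delta_1+\sinh(1-\sigma)\td\sigma)/\cosh1$ on $[0,1]$ has mass one. With $E=\norm a^q$, Jensen's inequality yields
\[
 \norm{a(t)\pm\varepsilon a'(t)\tanh1}^q\le\int E(t\pm\varepsilon\sigma)\td\nu(\sigma)+C\lambda\,m(1)^q.
\]
Adding the two inequalities and applying~\eqref{eq:convex}, we obtain
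\[
 c\,(\varepsilon\tanh1)^q\norm{a'(t)}^q\le\int\big[E(t+\varepsilon\sigma)+E(t-\varepsilon\sigma)-2E(t)\big]\td\nu+C\lambda\,m(1)^q.
\]
Multiply by a fixed $0\le\chi\in C^\infty_c(1/2,3)$ with $\chi=1$ on $[1,2]$, integrate, and move the second difference onto $\chi$. The right-hand side is then at most $C\lambda\,m(1)^q$. So $\int_1^2\norm{a'}^q\td t\le C\lambda^{1-q/2}m(1)^q$, and~\eqref{eq:Lq} follows. With Step~1, this gives the second claim of (ii).

\step{4. H\"older continuity of $u'$.}
In this step, $t\in I$, $h>0$ is small, and $C$ is independent of $\lambda$. Put $w(h)=u(t+h)-u(t-h)$. By Step~1, $w''(h)=f(t+h)-f(t-h)+O(1)$. So~\eqref{eq:acc} and Lemma~\ref{lem:Kato} with $s=1/2$ give $\norm w''\ge-C$, whence
\[
 \norm{w(h)}\ge2h\norm{u'(t)}-Ch^2.
\]
By~\eqref{eq:dotconvex} and Step~1, $\norm{u'}$ is locally Lipschitz, uniformly in $\lambda$. Hence
\[
 \norm{u(t\pm h)-u(t)}\le h\norm{u'(t)}+Ch^2.
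\]
Applying~\eqref{eq:convex} to $x=w(h)/(2h)$ and $d=(u(t+h)-2u(t)+u(t-h))/(2h)$ gives $\norm d^q\le Ch$. Summing this bound over the scales $2^{-k}h$ shows that both $u'(t)$ and $u'(t+h)$ lie within $Ch^{1/q}$ of $(u(t+h)-u(t))/h$. This completes the proof of (ii).

\step{5. Convergence.}
Under the hypotheses of (iii), we claim that
\begin{equation}\label{eq:R}
 R(\lambda):=\lambda^{p-1}\int_0^\infty(\mu+z(t))\,t^b\norm{f_\lambda(t)}^p\td t\le C\lambda^{p\gamma}.
\end{equation}
By~\eqref{eq:layer}, the interval $[0,4\varepsilon]$ contributes at most $C\lambda^{s(p-1)}$. Steps~1 and~2 give $m(T)\le C\min\{1,T^{2s}\}$. So by~\eqref{eq:Lq} and H\"older's inequality, an interval $[T,2T]$ with $T\ge4\varepsilon$ contributes at most
\begin{align*}
 C(1+\mu T^{-2s})\Big(\frac\lambda{T^2}\Big)^{p\theta}m(T)^p&\le C\Big(\frac\lambda{T^2}\Big)^{p\theta}\min\{1,T^{2s(p-1)}\}\\
 &\le C\lambda^{p\theta}\,T^{2p(\gamma-\theta)}.
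\end{align*}
Since $\gamma<\theta$, summing over $T=2^k\cdot4\varepsilon$, $k\ge0$, proves~\eqref{eq:R}.

Now let $\lambda/2\le\hat\lambda\le\lambda$ and $w=u_\lambda-u_{\hat\lambda}$. By the accretivity of $A$,
\[
 \pair{j(w-\lambda f_\lambda+\hat\lambda f_{\hat\lambda}),L_sw}\ge0.
\]
Hence~\eqref{eq:holder} and Lemma~\ref{lem:Kato} show that $\rho=\norm w^p$ satisfies
\[
 L_s\rho\ge-C\lambda^{p-1}\big(\norm{f_\lambda}^p+\norm{f_{\hat\lambda}}^p\big).
\]
Since $w(0)=\mu\dot w(0)$, one has $\rho(0)-\mu\dot\rho(0)=(1-p)\rho(0)\le0$. Lemma~\ref{lem:comp} with $T\to\infty$ yields $\sup\rho\le C(R(\lambda)+R(\hat\lambda))\le C\lambda^{p\gamma}$. Thus $\sup\norm{u_\lambda-u_{\hat\lambda}}\le C\lambda^\gamma$. Summing over $2^{-k}\lambda$ shows that $(u_\lambda)$ is uniformly Cauchy and that~\eqref{eq:rate} holds.
\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section, we prove Theorem~\ref{thm:counter}. Let $\kappa(t)=2^{1-s}\Gamma(s)^{-1}t^sK_s(t)$, where $K_s$ is the modified Bessel function. This is the bounded solution of $L_s\kappa=\kappa$ with $\kappa(0)=1$. It decreases to $0$, and $\dot\kappa$ is continuous and negative on $[0,\infty)$.

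\begin{proof}[Proof of Theorem~\ref{thm:counter}\textup{(a)}]
Fix $0\ne\chi\in C_c^\infty(0,1)$. For $k\ge1$, let $\delta_k=2^{-k^2}$, $\varepsilon_k=\eta\,2^{-k}\delta_k^{2/r}$ with $\eta>0$, and
\[
 h_k(x)=\varepsilon_k\delta_k\,\chi(x)\cos(x/\delta_k).
\]
Define $G_k\in C^\infty_c(0,1)$ by $G_k\circ\kappa=(L_s-\delta_k^{-2})(h_k\circ\kappa)$. Then $\abs{G_k}\le C\varepsilon_k\delta_k^{-1}$ and $\abs{G_k'}\le C\varepsilon_k\delta_k^{-2}$. On $\ell^r$, with maximal domain, put
\[
 (Av)_0=v_0,\qquad(Av)_k=\delta_k^{-2}v_k+G_k(v_0).
\]
For $d=v-\hat v$,
\begin{align*}
 \sum_{k\ge0}\abs{d_k}^{r-2}d_k(Av-A\hat v)_k&\ge\abs{d_0}^r+\sum_{k\ge1}\delta_k^{-2}\abs{d_k}^{r-1}\big(\abs{d_k}-C\varepsilon_k\abs{d_0}\big)\\
 &\ge\abs{d_0}^r\Big(1-C^r\sum_{k\ge1}\varepsilon_k^r\delta_k^{-2}\Big),
\end{align*}
which is non-negative for small $\eta$. The equation $v+Av=g$ is solved coordinatewise, with $\abs{v_k}\le\abs{g_k}+C\varepsilon_k\delta_k$. So $A$ is $m$-accretive.

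Let $\varphi=(1,0,0,\dots)\in D(A)$. By uniqueness for the scalar linear equations, a bounded strong solution must have the coordinates $u_0=\kappa$ and $u_k=h_k\circ\kappa$. On the compact set $\kappa^{-1}(\operatorname{supp}\chi)$, the $L^1$-norm of $L_su_k$ is of order $\varepsilon_k/\delta_k$. This tends to $\infty$ because $r>2$, contradicting $L_su\in L^1_{loc}((0,\infty);\ell^r)$.
\end{proof}

Parts (b) and (c) rest on one construction. It uses a flux which oscillates rapidly in the unknown and so pins all stationary states close to constants, an effect familiar from homogenization (cf.~\cite{IM}). Moving solutions need not be pinned.

Fix $\mu\ge0$. Let $\sigma$ solve $L_s\sigma=(1+\pi^2)\sigma$ on $(0,1]$ with $\sigma(0)=\mu$ and $\dot\sigma(0)=1$, so that $\sigma>0$ on $(0,1]$. Extend $\sigma$ smoothly so that it vanishes on $[2,\infty)$. Then $e:=\pi^{-1}(L_s\sigma-(1+\pi^2)\sigma)$ is supported in $[1,2]$. Choose $0\le\zeta\in C^\infty_c(1/2,3)$ with $\zeta\,(\kappa')^2\ge8\abs e$. For $t\ge0$ and $0\le x\le1$, define
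\begin{align*}
 W&=\kappa(t)\,x+\eta\,\pi^{-1}\sigma(t)\sin\pi x,& U&=\partial_xW=\kappa(t)+\eta\,\sigma(t)\cos\pi x,\\
 W_\delta&=W+\eta\,\delta^2\zeta(t)\sin(\pi x)\cos(U/\delta),& U_\delta&=\partial_xW_\delta.
\end{align*}
Here, $\eta>0$ is fixed so small that $U_t\le\kappa'/2<0$ and $\eta\zeta\abs{U_x}\le1/4$. With $\varphi_0:=1-\mu\dot\kappa(0)$, we have
\begin{equation}\label{eq:bc}
 W_\delta(0,x)-\mu\dot W_\delta(0,x)=\varphi_0\,x,\qquad U_\delta(0,x)-\mu\dot U_\delta(0,x)=\varphi_0.
\end{equation}

\begin{lemma}\label{lem:pin}
For small $\delta>0$, there are functions $f_\delta\in C_c^\infty([0,1]\times\R)$, bounded uniformly in $\delta$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L_sW_\delta=W_\delta-\partial_x^2W_\delta+f_\delta(x,\partial_xW_\delta)$.
\item $f_\delta(x,0)=0$, and $f_\delta(x,1)=0$ if $\mu=0$.
\item For every $a\in\R$, the solution $V=V_{\delta,a}$ of $V'=f_\delta(x,V)$, $V(0)=a$, satisfies $\abs{V-a}\le C\delta$ on $[0,1]$, with $C$ independent of $a$ and $\delta$.
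\end{enumerate}
\end{lemma}

\begin{proof}
Put $F_\delta=L_sW_\delta+\partial_x^2W_\delta-W_\delta$. Differentiating, we find
\begin{align*}
 U_\delta&=U-\eta\delta\zeta\sin(\pi x)\,U_x\sin(U/\delta)+O(\delta^2),\\
 \partial_tU_\delta&=U_t\big(1-\eta\zeta\sin(\pi x)\,U_x\cos(U/\delta)\big)+O(\delta),\\
 F_\delta&=\eta\sin(\pi x)\big(e-\zeta\,(U_t^2+U_x^2)\cos(U/\delta)\big)+O(\delta),
\end{align*}
where the error terms vanish for $t\notin[1/2,3]$. So for small $\delta$, one has $\abs{U_\delta-U}\le\pi\delta/6$ and $\partial_tU_\delta<0$. Hence $(t,x)\mapsto(x,U_\delta(t,x))$ is a diffeomorphism of $(0,\infty)\times[0,1]$ onto $\{(x,v)\mid0<v<U_\delta(0,x)\}$. Define $f_\delta(x,U_\delta(t,x))=F_\delta(t,x)$ on this set and $f_\delta=0$ elsewhere. As $F_\delta$ is supported in $[1/2,3]\times[0,1]$, the function $f_\delta$ is smooth, and (i) and (ii) hold.

For $k\in\mathbb Z$, let $I_k=\{v\mid\abs{v-k\pi\delta}\le\pi\delta/6\}$. If $U_\delta(t,x)\in I_k$, then $(-1)^k\cos(U/\delta)\ge1/2$. Since $\zeta U_t^2\ge2\abs e$, it follows that
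\[
 (-1)^kf_\delta(x,v)\le C_0\,\delta\qquad\text{for all $x\in[0,1]$ and $v\in I_k$.}
\]
Thus $V$ needs an $x$-interval of length at least $\pi/(3C_0)$ to cross $I_k$ upwards if $k$ is even, or downwards if $k$ is odd. At most $3C_0/\pi$ such crossings fit into $[0,1]$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\textup{(b)}]
On $L^1(0,1)$, define
\[
 P_\delta v=v-\big(v'-f_\delta(x,v)\big)'
\]
for $v\in W^{2,1}(0,1)$ with $v'=f_\delta(x,v)$ at $x=0$ and $x=1$. Let $d=v-\hat v$ and $S_\tau=\max\{-1,\min\{1,d/\tau\}\}$. Integration by parts gives
\[
 \int_0^1(P_\delta v-P_\delta\hat v)\,S_\tau\td x\ge-C_\delta\int_{\{0<\abs d<\tau\}}\abs{d'}\td x\to0\qquad\text{as $\tau\to0+$,}
\]
so $P_\delta$ is accretive. Given $h\in L^1(0,1)$ and $\bar v\in C[0,1]$, the solution $v\in H^1(0,1)$ of
\[
 \int_0^1\big(2v\phi+(v'-f_\delta(x,\bar v))\phi'\big)\td x=\int_0^1h\phi\td x\qquad\text{for all $\phi\in H^1(0,1)$}
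\]
satisfies $\norm v_{H^1}\le C(1+\norm h_{L^1})$, with $C$ independent of $\bar v$ and $\delta$. By Schauder's theorem, $P_\delta$ is $m$-accretive. The same bound shows that the family $(I+P_\delta)^{-1}h$ is relatively compact. As the resolvents are contractions and $L^1(0,1)$ is separable, a diagonal argument gives $\delta_n\to0$ and an $m$-accretive $A$ with $A_n:=P_{\delta_n}\to A$.

Since $P_\delta V_{\delta,a}=V_{\delta,a}\to a$, we have $(a,a)\in A$ for every constant $a$. So $u(t)=\kappa(t)$, regarded as a constant function of $x$, is a classical solution for $A$, with boundary datum $\varphi_0$.

On the other hand, Lemma~\ref{lem:pin}(i) says that $\partial_xU_\delta-f_\delta(x,U_\delta)=W_\delta-L_sW_\delta$. This vanishes at $x=0$ and $x=1$, where $W_\delta$ equals $0$ and $\kappa$, respectively. Differentiating in $x$ gives $L_sU_\delta=P_\delta U_\delta$. By~\eqref{eq:bc}, $u_n=U_{\delta_n}$ is a classical solution for $A_n$ with the same datum $\varphi_0$. But $u_n\to U$, and $U(t)\ne u(t)$ whenever $\sigma(t)\ne0$.
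\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\textup{(c)}]
On $Y=L^\infty(0,2)$, define
\[
 Q_\delta w=w-w''+f_\delta(x,w')\ \text{ on }(0,1),\qquad Q_\delta w=w\ \text{ on }(1,2),
\]
for those $w\in Y$ with $w|_{(0,1)}\in W^{2,\infty}$, $w(0)=0$ and $w(1-)=\int_1^2w\td x$. Suppose $w+\lambda Q_\delta w=h$ and $\hat w+\lambda Q_\delta\hat w=\hat h$, and put $d=w-\hat w$. Then $\abs d\le\norm{h-\hat h}$ on $(1,2)$, and hence at both endpoints of $(0,1)$. On $(0,1)$, one has $(1+\lambda)d-\lambda d''+\lambda\beta d'=h-\hat h$ with $\beta\in L^\infty$. By the maximum principle, $Q_\delta$ is accretive. Since $f_\delta$ is bounded, Schauder's theorem in $C^1[0,1]$ shows that it is $m$-accretive.

Extend $W$ and $W_\delta$ by $\kappa(t)$ for $x\in(1,2)$, and put $\omega(x)=\min\{x,1\}$. Let $w^\delta_\lambda$ solve~\eqref{eq:reg} for $Q_\delta$ with datum $\varphi_0\omega$. We compute its two iterated limits.

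First, fix $\delta$. Since $L_sW_\delta=Q_\delta W_\delta$, the regular function $v=W_\delta+\lambda L_sW_\delta$ satisfies $(Q_\delta)_\lambda v=L_sW_\delta$. So $L_sv-(Q_\delta)_\lambda v=\lambda L_s^2W_\delta=O(\lambda)$. By~\eqref{eq:bc}, the boundary datum of $v$ is $\varphi_0\omega+O(\lambda)$. Hence, by~\eqref{eq:approx},
\begin{equation}\label{eq:it1}
 \lim_{\delta\to0+}\lim_{\lambda\to0+}w^\delta_\lambda(t)=\lim_{\delta\to0+}W_\delta(t)=W(t).
\end{equation}

Next, fix $\lambda$. The function $w(x)=\int_0^{\omega(x)}V_{\delta,a}$ satisfies $Q_\delta w=w$ and $\norm{w-a\omega}\le C\delta$. So $(Q_\delta)_\lambda((1+\lambda)w)=w$, and by Lipschitz continuity,
\[
 \big\|(Q_\delta)_\lambda(a\omega)-(1+\lambda)^{-1}a\omega\big\|\le C_\lambda\delta\qquad\text{for all $a\in\R$.}
\]
Let $v_\lambda(t)=c_\lambda\kappa(t/\sqrt{1+\lambda})\,\omega$, where $c_\lambda\to1$ is chosen so that the boundary datum is $\varphi_0\omega$. Then $\norm{L_sv_\lambda-(Q_\delta)_\lambda v_\lambda}\le C_\lambda\delta$. Hence, by~\eqref{eq:approx},
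\begin{equation}\label{eq:it2}
 \lim_{\lambda\to0+}\lim_{\delta\to0+}w^\delta_\lambda(t)=\lim_{\lambda\to0+}v_\lambda(t)=\kappa(t)\,\omega.
\end{equation}

Finally, take $\delta_n\to0$ and let $X=\ell^\infty(Y)$, which is isometric to $L^\infty(0,1)$. Let $A$ act as $Q_{\delta_n}$ on the $n$-th coordinate, with maximal domain. It is $m$-accretive because $Q_{\delta_n}0=0$. Put $\varphi=(\varphi_0\omega)_n$. If $\mu=0$, then $A\varphi=\varphi$ by Lemma~\ref{lem:pin}(ii). The solution of~\eqref{eq:reg} is $u_\lambda=(w_\lambda^{\delta_n})_n$. If $u_\lambda(t)$ converged in $X$ along a sequence $\lambda\to0+$, then the coordinates would converge uniformly in $n$, and the limits~\eqref{eq:it1} and~\eqref{eq:it2} would agree. They differ whenever $\sigma(t)\ne0$.
\end{proof}

\section{Applications}\label{sec:app}

We illustrate Theorem~\ref{thm:DtN} with an operator whose domain is not dense. Let $\Sigma\subseteq\R^d$ be a bounded smooth domain, let $1<r<\infty$, and let $\beta$ be the subdifferential of the indicator function of $[0,\infty)$. The obstacle operator $Av=-\Delta v+\beta(v)$ with homogeneous Dirichlet boundary conditions is $m$-accretive on $L^r(\Sigma)$ (cf.~\cite{BS}), and $0\in A0$. Here,
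\[
 \DA=\{\varphi\in L^r(\Sigma)\mid\varphi\ge0\},\qquad N(\varphi)=\{n\in L^r(\Sigma)\mid n\le0,\ n\varphi=0\}.
\]
By Theorem~\ref{thm:DtN}, for every $0<s<1$, $\mu>0$ and $h\in L^r(\Sigma)$, the problem
\[
 \min\big\{\varphi,\ \varphi+\mu\Lambda_s\varphi-h\big\}=0\qquad\text{a.e.\ on $\Sigma$}
\]
has a unique solution $\varphi\in D(\Lambda_s)$, and $h\mapsto\varphi$ is a contraction on $L^r(\Sigma)$. Moreover, $-A^s$ generates a contraction semigroup on the positive cone of $L^r(\Sigma)$.

\end{document}
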